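# When does strategic robustness make equilibria easy? A sharp threshold for every transport metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lanzetti, Fricker, Bolognani, Dörfler and Paccagnan proved that computing an approximate strategically robust equilibrium is in PPAD, and conjectured that robustness may make the computation easier. For two players we determine exactly when it does. Every ground metric has an explicit critical radius. If one of the two ambiguity radii reaches its critical value, an exact equilibrium can be computed in polynomial time. Otherwise the problem is PPAD-complete, whatever the metrics are. For total variation we prove hardness at every nontrivial radius and for every fixed number of players. We also give a quasi-polynomial approximation scheme for two players.

## 1. Setting and results

Fix $s\ge1$. A *geometry* consists of a finite action set $S$, a metric $d$ on $S$, and a radius $\varepsilon>0$. Put $c=d^s$ and $\rho=\varepsilon^s$. These numbers are rational and given in binary. For $y,\sigma$ in the simplex $\Delta(S)$, let $W(y,\sigma)$ be the minimum of $c\cdot\gamma$ over transport plans $\gamma$ from $y$ to $\sigma$. Define
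$$\mathcal B(y)=\{\sigma:W(y,\sigma)\le\rho\},\qquad \Phi(v,y)=\min_{\sigma\in\mathcal B(y)}v\cdot\sigma .$$

A two-player instance has geometries on $S_1$ and $S_2$, and payoff matrices $A\in\mathbb Q^{S_1\times S_2}$ and $B\in\mathbb Q^{S_2\times S_1}$. Payoffs lie in $[-1,1]$ unless stated otherwise. The robust payoffs are
$$U_1(x,y)=\Phi(x^\top A,y),\qquad U_2(y,x)=\Phi(y^\top B,x),$$
each computed in the geometry on the opponent's actions.

A profile is a *$\delta$-strategically robust equilibrium* ($\delta$-SRE) if no player can raise her robust payoff by more than $\delta$. An *SRE* is a $0$-SRE. With $N$ players, each ball is centred at the product of the opponents' strategies. These definitions are from [1].

### Previous results

Theorem 2 of [1] states that finding a $\delta$-SRE, with rational $\delta>0$ as part of the input, is in PPAD. For radii at least the diameter, SREs are security strategies and are found by linear programming. The authors conjecture that robustness may facilitate computation, and leave this open.

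To my knowledge, the only known lower bound is the one inherited from Nash equilibrium [2] at zero or vanishingly small radius. Tractability is known under sufficient conditions in related models: risk-averse quantal response [12] and dynamic games with deviation penalties [13]. Gangwani and Sinha [14] prove completeness results and an approximation scheme for *exogenous* payoff uncertainty. Their hardness comes from instances with a single payoff sample, where robustness has no effect.

### New results

Call a pair $(a,b)\in S^2$ **antipodal** if
$$c(a,b)+c(j,k)\ \ge\ c(a,k)+c(j,b)\qquad\text{for all }j,k\in S. \tag{1}$$
The **critical radius** is
$$\varepsilon^*(d)=\max\{d(a,b):(a,b)\text{ is not antipodal}\},$$
with $\max\emptyset=0$.

**Theorem 1 (dichotomy).** For two players:

- **(a)** Finding an exact SRE is in PPAD.
- **(b)** If $\varepsilon_i\ge\varepsilon^*(d_i)$ for at least one $i$, an exact SRE can be computed in polynomial time.
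- **(c)** Fix *any* sequence of pairs of geometries with $0<\varepsilon_i<\varepsilon^*(d_i)$ for both $i$. Suppose the $n$-th pair is computable in time $\mathrm{poly}(n)$ and has at least $n$ actions per player. Then finding an SRE of a given game on these geometries is PPAD-complete.

In (c) the reduction chooses only the payoffs. The metrics and radii are prescribed.

Taking $j=k$ in (1) shows that an antipodal pair satisfies
$$c(a,k)<c(a,b)\quad(k\ne b),\qquad c(j,b)<c(a,b)\quad(j\ne a). \tag{2}$$
This makes the threshold easy to evaluate.

- If $|S|\ge3$, then $\varepsilon^*\ge\frac12\operatorname{diam}$. Indeed, a third point is at least that far from one end of a diametral pair, and by (2) is not antipodal to it. So the problem is hard for every metric below half the diameter.
- The constant $\frac12$ is optimal. If one distance is $1$ and all others are $\frac12$, then $\varepsilon^*=\frac12$.
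- For $\{0,\dots,n\}\subset\mathbb R$ and $s=1$, we have $\varepsilon^*=n-1$.
- For the discrete metric on at least three points, $\varepsilon^*=1=\operatorname{diam}$. With $s=1$, this metric gives total variation balls.

The proof of (c) needs exponentially small errors. The remaining theorems concern coarser accuracy.

**Theorem 2.** Fix $\varepsilon\in(0,\frac12)$. Let $d_n$ be any sequence of metrics, computable in time $\mathrm{poly}(n)$, on at least $n$ points, with diameter $1$ and minimum distance at least $1/\mathrm{poly}(n)$. If both action sets carry this geometry, finding a $\delta$-SRE is PPAD-hard for some $\delta=1/\mathrm{poly}(n)$.

**Theorem 3.** Fix $N\ge2$ and use total variation balls of any rational radius $\varepsilon\in(0,1)$. From an $N$-player game $\Gamma$ with payoffs in $[0,1]$, one can construct in polynomial time a game $\Gamma'$ with payoffs in $[-2,1]$ and a linear map that sends

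- the SREs of $\Gamma'$ bijectively onto the Nash equilibria of $\Gamma$, and
- each $\delta$-SRE of $\Gamma'$ to a $\frac{40N\delta}{\varepsilon(1-\varepsilon)}$-Nash equilibrium of $\Gamma$.

For $N=2$, the number of actions grows by a constant factor.

Hence, for every fixed $\varepsilon\in(0,1)$, inverse-polynomial approximation is PPAD-complete, by [1, 2]. For $N\ge3$ the exact problem is FIXP-hard, because exact three-player Nash equilibrium is [4].

**Theorem 4.** With two players, at most $n$ actions each, and input size $L$, a $\delta$-SRE can be computed in time $n^{O(1+\delta^{-2}\log n)}\mathrm{poly}(L)$ for any geometries. For total variation balls of radius $\varepsilon$, the time is $n^{O(1+(1-\varepsilon)^2\delta^{-2}\log n)}\mathrm{poly}(L)$.

Under the exponential time hypothesis for PPAD, Nash equilibrium at some constant accuracy requires time $n^{\log^{1-o(1)}n}$ [5]. So for total variation with $\varepsilon\in[\frac12,1)$, and $\delta$ a small constant multiple of $1-\varepsilon$, Theorems 3 and 4 give essentially matching bounds under that hypothesis.

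We do not classify general metrics for three or more players.

## 2. Preliminaries

We use standard facts from linear programming [11]. Linear programs are solvable in polynomial time, and finite optimal values have polynomial bit size. Hoffman's constant, which bounds the distance to a nonempty polyhedron in terms of the largest constraint violation, is at most $2^{\mathrm{poly}(L)}$ for a system of size $L$.

The function $\Phi$ is concave and nondecreasing in $v$, and adding a constant to $v$ adds that constant to $\Phi$. Moreover,
$$|\Phi(v,y)-\Phi(v',y)|\le\|v-v'\|_\infty,\qquad |\Phi(v,y)-\Phi(v,y')|\le\|v\|_\infty\|y-y'\|_1 . \tag{3}$$
For the second bound, take a plan starting from $y$. Scale row $j$ down to mass $\min(y_j,y'_j)$ and leave the remaining mass of $y'$ in place. The cost does not increase, and the second marginal moves by at most $\|y-y'\|_1$.

Linear programming duality, as in [1], and the minimax theorem give
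$$\Phi(v,y)=\max_{\lambda\ge0}\Big[-\rho\lambda+\sum_j y_j\min_k\big(v_k+\lambda c(j,k)\big)\Big], \tag{4}$$
$$V_1(y):=\max_xU_1(x,y)=\min_{\sigma\in\mathcal B(y)}\max_a(A\sigma)_a . \tag{5}$$
In particular, best responses are found by linear programming.

The following rounding argument is analogous to the one for bimatrix games [4].

**Lemma 5.** There is a polynomial $q$ such that, in a two-player instance of size $L$, any rational $2^{-q(L)}$-SRE can be converted to an exact SRE in polynomial time.

*Proof.* In addition to $(x,y)$, introduce variables $\lambda\ge0$, $\xi\in\mathbb R^{S_2}$, $V\in\mathbb R$, and a plan $\gamma\ge0$ with first marginal $y$. Write $\sigma$ for its second marginal, and impose
$$\xi_j\le(x^\top A)_k+\lambda c(j,k),\qquad c\cdot\gamma\le\rho,\qquad (A\sigma)_a\le V .$$
By (4) and (5),
$$\xi\cdot y-\rho\lambda\le U_1(x,y)\le V_1(y)\le V.$$
For given $(x,y)$, linear programming finds values that make both outer inequalities tight. The gap $V-\xi\cdot y+\rho\lambda$ equals
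$$\sum_a x_a\big(V-(A\sigma)_a\big)+\sum_{j,k}\gamma_{jk}\big((x^\top A)_k+\lambda c(j,k)-\xi_j\big)+\lambda(\rho-c\cdot\gamma).$$

Do the same for player 2. All the constraints together define a polyhedron $\Pi$. Each gap is a sum of products of two affine functions that are nonnegative on $\Pi$.

A $\delta$-SRE gives a point of $\Pi$ at which each product has a factor at most $\sqrt\delta$. Choose one such factor per product, and minimize their sum over $\Pi$. The optimum lies in $[0,\mathrm{poly}(L)\sqrt\delta]$ and has bit size $\mathrm{poly}(L)$, independently of $\delta$. For suitable $q$ it is therefore zero. Both gaps vanish at a minimizer, which gives an SRE. ∎

The two radii can be made equal by rescaling a metric. So Theorem 1(a) follows from Lemma 5 and Theorem 2 of [1].

## 3. At or above the threshold: proof of Theorem 1(b)

Assume that the geometry on $S_2$ has $\varepsilon\ge\varepsilon^*$. Call $(a,b)$ *long* if $c(a,b)>\rho$. Long pairs are antipodal. By (2), two distinct long pairs differ in both coordinates. For a long pair, define
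$$\ell_{ab}(y,\sigma)=\sum_jy_jc(j,b)+\sum_k\sigma_kc(a,k)-c(a,b).$$

**Lemma 6.** We have $\ell_{ab}\le W$. Further, $W(y,\sigma)\le\rho$ if and only if $\ell_{ab}(y,\sigma)\le\rho$ for all long pairs. Each $(y,\sigma)$ violates at most one of these inequalities.

*Proof.* Under any plan from $y$ to $\sigma$, the value $\ell_{ab}(y,\sigma)$ is the mean of
$$f(j,k)=c(j,b)+c(a,k)-c(a,b).$$
By (1), $f\le c$, so $\ell_{ab}\le W$. Also, $f(j,k)=c(j,k)$ when $j=a$ or $k=b$.

Suppose $W(y,\sigma)>\rho$. Among optimal plans, choose one with the least mass on long pairs. It charges some long pair $(a,b)$. Suppose it also charges $(j,k)$ with $j\ne a$ and $k\ne b$. Shift a little mass from $(a,b),(j,k)$ to $(a,k),(j,b)$. By (1) the cost does not increase. Neither new pair is long, which contradicts the choice of plan. So the plan is supported on row $a$ and column $b$, and $\ell_{ab}(y,\sigma)=W(y,\sigma)>\rho$.

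For the last claim, (2) gives $f(j,k)\le\min\{c(j,b),c(a,k)\}$. This is at most $\rho$ unless $(j,k)=(a,b)$. If $y_a+\sigma_b\le1$, some plan avoids $(a,b)$, so $\ell_{ab}(y,\sigma)\le\rho$. A violation therefore requires $y_a+\sigma_b>1$. This cannot hold for two pairs that differ in both coordinates. ∎

We now reduce the problem to a one-dimensional search, in the spirit of the algorithm for rank-one games [8].

Put $g(\sigma)=\max_a(A\sigma)_a$. Compute a saddle point $(x^0,\sigma^0)$ of the zero-sum game $A$. Thus $\sigma^0$ minimizes $g$, and $x^0$ guarantees $g(\sigma^0)$. Let $y^0$ be a robust best response to $x^0$. If $\sigma^0\in\mathcal B(y^0)$, then $(x^0,y^0)$ is an SRE by (5), and we stop.

Otherwise, fix the long pair $(a,b)$ violated by $(y^0,\sigma^0)$. Define
$$\tau(y)=\ell_{ab}(y,\sigma^0)-\rho,\qquad \bar t=\max_y\tau(y)>0,$$
$$H(t)=\Big\{\sigma\in\Delta(S_2):\sum_kc(a,k)(\sigma_k-\sigma_k^0)+t\le0\Big\},\qquad u(x,t)=\min_{\sigma\in H(t)}x^\top A\sigma .$$
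Then $H(\tau(y))=\{\sigma:\ell_{ab}(y,\sigma)\le\rho\}\supseteq\mathcal B(y)$. Also $x^0$ maximizes $u(\cdot,0)$, since $\sigma^0\in H(0)$.

**Claim A.** *If $\tau(y)>0$, every $\delta$-maximizer of $u(\cdot,\tau(y))$ is a $\delta$-best response to $y$.*

Let $\sigma^*$ minimize $g$ on $H(\tau(y))$. This set excludes $\sigma^0$. Moving $\sigma^*$ towards $\sigma^0$ does not increase the convex function $g$, so we may assume $\ell_{ab}(y,\sigma^*)=\rho$.

Every point of the segment $(\sigma^*,\sigma^0]$ then violates this inequality. By Lemma 6 it satisfies all the others, and by continuity $\sigma^*\in\mathcal B(y)$. Hence
$$V_1(y)\le g(\sigma^*)=\max_xu(x,\tau(y)).$$
Since $U_1(x,y)\ge u(x,\tau(y))$, the claim follows.

**Claim B.** *On $[0,\bar t]$, the function $u(x,\cdot)$ is $(2/\rho)$-Lipschitz.*

Let $\tau(\bar y)=\bar t$. Since $\ell_{ab}(\bar y,\bar y)\le W(\bar y,\bar y)=0$, we have $\bar y\in H(\bar t+\rho)$. Let $t<t'\le\bar t$. Then $H(t')\subseteq H(t)$. Conversely, mixing any point of $H(t)$ with $\bar y$, with weight
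$$\frac{t'-t}{\bar t+\rho-t}\le\frac{t'-t}{\rho}$$
on $\bar y$, gives a point of $H(t')$. This proves the claim.

**The algorithm.** A *record* is a triple $(t,x,y)$ in which $y$ is a robust best response to $x$. It is *high* if $\tau(y)>t$ and *low* otherwise. The record $(0,x^0,y^0)$ is high, and every record with $t=\bar t$ is low.

1. Bisect $[0,\bar t]$. At each $t$, choose $x$ maximizing $u(\cdot,t)$ and then a best response $y$. Keep a high record $(t^-,x^-,y^-)$ on the left and a low record $(t^+,x^+,y^+)$ on the right. Stop when $t^+-t^-\le\rho\delta/4$.
2. Bisect the segment from $(t^-,x^-)$ to $(t^+,x^+)$, computing a best response at each midpoint. Keep a high record $(t',x',y')$ and a low record $(t'',x'',y'')$. Stop when $\|x'-x''\|_1\le\delta/2$.
3. Now $\tau(y')>t^-$ and $\tau(y'')\le t^+$. Choose $y$ on the segment $[y',y'']$ with $t^-<\tau(y)\le t^+$. Output $(x',y)$.

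By Claim B, both $x^-$ and $x^+$ are $\delta$-maximizers of $u(\cdot,\tau(y))$. By concavity, so is $x'$. By Claim A, $x'$ is a $\delta$-best response to $y$.

By (3), both $y'$ and $y''$ are $\delta$-best responses to $x'$. By concavity, so is $y$.

The output is therefore a $\delta$-SRE. All bisection points are dyadic combinations of fixed endpoints, so the running time is $\mathrm{poly}(L,\log(1/\delta))$. Lemma 5 completes the proof. ∎

## 4. Below the threshold: proof of Theorem 1(c)

The proof has three parts. Below the threshold, a player's robust payoff can read two independent numbers from her opponent's strategy. A linear program with these two numbers in its objective can evaluate a circuit. Finally, robustness itself can enforce the constraints of that program.

### 4.1 Reading two numbers

**Lemma 7.** Suppose $0<\varepsilon<\varepsilon^*$. In polynomial time one can compute a set $Q\subseteq S$ with $|Q|\le4$, an affine map $e:[0,1]^2\to\Delta(Q)$ with all coordinates positive, and vectors $h_1,h_2\in\mathbb Q^S$ such that
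$$\Phi\big(p_1h_1+p_2h_2,\ e(t)\big)=p\cdot t\qquad\text{for all }p\in\mathbb R_{\ge0}^2,\ t\in[0,1]^2 .$$
The identity remains true if $S$ is replaced by any subset containing $Q$.

*Proof.* By hypothesis there are $D,T,j,k$ with $c(D,T)>\rho$ and
$$c(D,T)+c(j,k)<c(D,k)+c(j,T). \tag{6}$$
Necessarily $j\ne D$ and $k\ne T$. Put $Q=\{D,T,j,k\}$.

*Step 1: two adjacent dual solutions.* Consider the polyhedron of pairs $(\varphi,\psi)\in\mathbb R^Q\times\mathbb R^Q$ with
$$\varphi(a)+\psi(b)\le c(a,b)\quad(a,b\in Q),\qquad\varphi(D)=0,\qquad\psi(T)=c(D,T).$$
On it, $\varphi(a)\le c(a,T)-c(D,T)$ and $\psi(b)\le c(D,b)$, so it contains no line. The bounds for $\varphi(j)$ and $\psi(k)$ are each attained, by making the other free coordinates very negative. By (6) they are not attained together. Hence the polyhedron has at least two vertices, and so it has a bounded edge.

Let $(\varphi_1,\psi_1)$ and $(\varphi_2,\psi_2)$ be the ends of this edge. Let $E\subseteq Q\times Q$ be the set of constraints that are tight along it. View $E$ as a bipartite graph between *sources* and *targets*. It contains $(D,T)$.

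The direction space of the edge is defined by $\varphi(D)=0$ and $\varphi(a)+\psi(b)=0$ for $(a,b)\in E$. It has dimension one, so the graph has exactly two components. Neither component is an isolated vertex, since otherwise the edge would be unbounded. So $E$ covers every source and every target. Moreover, $\varphi_2-\varphi_1$ is a nonzero multiple of the indicator of the sources in one component.

*Step 2: nondegeneracy.* We have $\varphi_1(a)+\psi_1(a)\le0$ for all $a$. So every $(a,b)\in E$ satisfies
$$c(a,b)\le\varphi_1(a)-\varphi_1(b),\qquad c(a,b)\le\psi_1(b)-\psi_1(a).$$
It follows that $\varphi_1(D)>\varphi_1(T)$ and $\psi_1(T)>\psi_1(D)$. It also follows that $(a,a)\in E$ whenever $a$ minimizes $\varphi_1$ or $\psi_1$.

Suppose $\varphi_1$ were constant on the sources of each component. It would take only two values, so $T$ would minimize it and $(T,T)\in E$. The sources $D$ and $T$ would then lie in one component, contradicting $\varphi_1(D)>\varphi_1(T)$. Therefore $\mathbf 1,\varphi_1,\varphi_2$ are linearly independent.

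Symmetrically, $\psi_1$ is nonconstant on the targets of some component. By connectivity, there are $(a,b),(a,b')\in E$ with $\psi_1(b)\ne\psi_1(b')$, and hence $c(a,b)\ne c(a,b')$.

Let $y_\gamma$ denote the first marginal of $\gamma\in\mathbb R^E$. Since $E$ covers all sources, the previous paragraph shows that $\gamma\mapsto(y_\gamma,\,c\cdot\gamma)$ maps onto $\mathbb R^Q\times\mathbb R$. Consequently,
$$\gamma\mapsto(\mathbf 1\cdot y_\gamma,\ c\cdot\gamma,\ \varphi_1\cdot y_\gamma,\ \varphi_2\cdot y_\gamma)$$
maps onto $\mathbb R^4$. Choose preimages $\gamma^1$ of $(0,0,1,0)$ and $\gamma^2$ of $(0,0,0,1)$.

*Step 3: the encoding.* The set $E$ contains a pair of cost $0$ and a pair of cost greater than $\rho$. So there is a probability vector $\gamma^0$, positive on all of $E$, with cost exactly $\rho$. Choose $\kappa>0$ so that
$$\gamma(t)=\gamma^0+\kappa(t_1\gamma^1+t_2\gamma^2)$$
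is positive on $E$ for all $t\in[0,1]^2$. Let $e(t)$ and $\sigma(t)$ be its two marginals.

For $l=1,2$, extend $\psi_l$ to $S$ by $\psi_l(b)=\min_{a\in Q}(c(a,b)-\varphi_l(a))$. This agrees with the old values on $Q$, because every target is covered. Put
$$h_l=\big((\rho-\varphi_l\cdot e(0))\mathbf 1-\psi_l\big)/\kappa .$$

Every $\sigma\in\mathcal B(e(t))$ satisfies $\varphi_l\cdot e(t)+\psi_l\cdot\sigma\le\rho$, which is the inequality $h_l\cdot\sigma\ge t_l$. The point $\sigma(t)\in\mathcal B(e(t))$ is supported on $Q$ and gives equality for both $l$. This proves the identity.

Apart from finding $Q$ and extending $\psi_l$, all computations take place in bounded dimension. ∎

### 4.2 Evaluating a circuit

A *linear circuit* has inputs $u_1,u_2$ and gates $u_i=\max\{\ell_i,\ell_i'\}$ for $3\le i\le m$. Here $\ell_i$ and $\ell_i'$ are rational affine functions of earlier variables. The outputs $(u_{m-1},u_m)$ define a map $F:[0,1]^2\to[0,1]^2$. Mehta [3] proved that **finding a fixed point of such a map is PPAD-hard**.

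It suffices to find $t$ with $\|F(t)-t\|_\infty\le2\xi$, for a suitable $\xi=2^{-\mathrm{poly}(|F|)}$. To see this, fix the branch taken by each gate at $t$. This defines a polytope on which $F$ is affine. The minimum of $\|F(p)-p\|_\infty$ on it is the value of a linear program of polynomial size. If that value is at most $2\xi$, it is zero.

The next lemma combines Mehta's simulation of gates by a weighted objective [3] with the sawtooth approximation of the square function [9, 10].

**Lemma 8.** Given $F$ and a rational $\xi\in(0,1)$, one can compute in polynomial time a nonempty polytope $Z$ in a unit cube, affine maps $p,o:Z\to[0,1]^2$ and $r:Z\to\mathbb R$, and a rational $\nu>0$ with the following property. For every $t\in[0,1]^2$, each $\nu$-maximizer $z\in Z$ of $r(z)+p(z)\cdot t$ satisfies $\|o(z)-F(t)\|_\infty\le\xi$.

*Proof.* Let $\Lambda\ge1$ bound the sum of the absolute coefficients, including the constant, of every $\ell_i$ and $\ell'_i$. Then $R=\Lambda^m$ bounds all gate values and the Lipschitz constant of $F$ in the sup norm. Put
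$$\omega_i=(8\Lambda)^{-i},\qquad\mu=\frac{\xi^2}{32R^3},\qquad\nu=\frac{\xi\mu\omega_m}{4},$$
and let $k$ be least with $4^{-k}\le\mu$.

The variables are $u_1,\dots,u_m$ and $w_{l,i}$ for $l=1,2$ and $1\le i\le k$. Write $p=(u_1,u_2)$, $o=(u_{m-1},u_m)$ and $w_{l,0}=p_l$. The constraints are
$$p,o\in[0,1]^2,\qquad|u_i|\le R,\qquad u_i\ge\ell_i,\quad u_i\ge\ell'_i,\qquad0\le w_{l,i}\le2\min\{w_{l,i-1},1-w_{l,i-1}\}.$$
Define
$$q_l=p_l-\sum_{i=1}^k4^{-i}w_{l,i},\qquad r=-\frac{q_1+q_2}{2}-\mu\sum_{i\ge3}\omega_iu_i .$$
An affine rescaling puts the polytope in a unit cube. Let $z$ be a $\nu$-maximizer.

*The point $p$ is close to $t$.* Let $f(w)=w(1-w)$. If $w'=2\min\{w,1-w\}$, then $4f(w)=w'+f(w')$. The right side is increasing in $w'\in[0,1]$. Hence every feasible point satisfies
$$f(p_l)\ge\sum_{i=1}^k4^{-i}w_{l,i}+4^{-k}f(w_{l,k}),$$
with equality when all upper bounds on the $w_{l,i}$ are tight. So $q_l\ge p_l^2$ always, and $q_l\le p_l^2+4^{-k}$ is attainable.

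Taking $p=t$ and the true gate values shows that the optimum is at least $\frac12\|t\|_2^2-4^{-k}-\mu R$. The objective at $z$ is at most $\frac12\|t\|_2^2-\frac12\|p-t\|_2^2+\mu R$. Thus
$$\|p-t\|_2^2\le2(\nu+4^{-k}+2\mu R)\le8\mu R,$$
and so $\|F(p)-F(t)\|_\infty\le\xi/2$.

*The output is close to $F(p)$.* Let $b_i$ be $u_i$ minus the true value of gate $i$ on input $p$. The gate constraints give $b_i\ge-\Lambda\sum_{j<i}|b_j|$, and therefore $b_i\ge|b_i|-2\Lambda\sum_{j<i}|b_j|$. Summing with weights,
$$\sum_i\omega_ib_i\ \ge\ \sum_j|b_j|\Big(\omega_j-2\Lambda\sum_{i>j}\omega_i\Big)\ \ge\ \frac12\sum_j\omega_j|b_j| .$$
Replacing the gates by their true values is feasible and raises the objective by $\mu\sum_i\omega_ib_i$. This gain is at most $\nu$. Hence $|b_j|\le2\nu/(\mu\omega_m)=\xi/2$ for all $j$. ∎

### 4.3 Enforcing linear constraints

Partition each $S_i$ into a nonempty set $S_i'$ and a set $P_i$ of *penalty actions*. Let $(A,B)$ be a game on $S_1',S_2'$ with payoffs in $[-1,1]$. Let $U_i$ denote its robust payoffs in the geometries induced on these subsets. Consider nonempty polytopes
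$$X=\{x\in\Delta(S_1'):g_b\cdot x\le0\ \ \forall b\in P_2\},\qquad Y=\{y\in\Delta(S_2'):g_a\cdot y\le0\ \ \forall a\in P_1\},$$
where all the vectors $g$ have sup norm at most $1$.

Let $H\ge1$ be such that every $x\in\Delta(S_1')$ is within $\ell_1$ distance $H\max_b(g_b\cdot x)_+$ of $X$, and likewise for $Y$. A *restricted $\nu$-equilibrium* is a point of $X\times Y$ from which no deviation within $X$ or $Y$ gains more than $\nu$.

**Lemma 9.** For $0<\nu\le1$, put
$$\theta=\min\Big\{1,\frac{\rho_1}{\max c_1},\frac{\rho_2}{\max c_2}\Big\},\qquad K=\frac{18H}{\theta\nu},\qquad M=K+2,\qquad\delta=\frac{\nu}{10M}.$$
One can construct a game on the full geometries, with payoffs in $[-M,M]$, such that any rational $\delta$-SRE yields a restricted $\nu$-equilibrium in polynomial time.

*Proof.* For $a\in S_1'$, define
$$A'(a,b)=\begin{cases}A(a,b),&b\in S_2',\\1-Kg_b(a),&b\in P_2.\end{cases}$$
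Fix $a_0\in S_1'$, and put $A'(a,\cdot)=A'(a_0,\cdot)-1$ for $a\in P_1$. Define $B'$ symmetrically. Write $U'_i$ for the new robust payoffs, and let $(x,y)$ be a $\delta$-SRE.

Moving the mass on $P_1$ to $a_0$ raises $U_1'$ by exactly that mass, so the mass is at most $\delta$. Make this move for both players and call the result $(\tilde x,\tilde y)$. By (3), its regrets are at most $\delta+4M\delta\le\nu/2$.

For any $x^*\in\Delta(S_1')$ we have $U_1'(x^*,\tilde y)\le U_1(x^*,\tilde y)$, because the ball in the full geometry is larger. Equality holds if $x^*\in X$. In that case every penalty action pays at least $1$. Mass sent to such an action can instead be left in place, without increasing either the payoff or the transport cost.

In particular, $U_1'(\tilde x,\tilde y)\ge-1-\nu/2\ge-2$. On the other hand, $(1-\theta)\tilde y+\theta\mathbf 1_b\in\mathcal B(\tilde y)$ for each $b\in P_2$. Thus
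$$U_1'(\tilde x,\tilde y)\le1-\theta K\,g_b\cdot\tilde x ,$$
and so $g_b\cdot\tilde x\le3/(\theta K)=\nu/(6H)$.

Linear programming now finds $\hat x\in X$ within distance $\nu/6$ of $\tilde x$, and similarly $\hat y\in Y$. For every $x^*\in X$,
$$U_1(\hat x,\hat y)\ge U_1'(\tilde x,\tilde y)-\tfrac\nu3\ge U_1'(x^*,\tilde y)-\tfrac{5\nu}6=U_1(x^*,\tilde y)-\tfrac{5\nu}6\ge U_1(x^*,\hat y)-\nu .$$
The same holds for player 2. ∎

### 4.4 The reduction

Let $F$ and $\xi$ be as in §4.2. Apply Lemma 8 to $F$ for player 1, and to the identity map for player 2. This gives $(Z_i,p_i,o_i,r_i)$ and a common $\nu$. Say that $Z_i\subseteq[0,1]^{n_i}$ is described by $m_i$ inequalities.

Put $n=n_1+n_2+m_1+m_2+12$, and take the $n$-th prescribed pair of geometries. Note that $n$ depends only on $F$.

Lemma 7 gives $Q_i,e_i,h^i_1,h^i_2$ in geometry $i$. Choose $n_i$ further actions, forming a set $J_i$ that indexes the coordinates of $Z_i$. Put $S_i'=Q_i\cup J_i$ and fix $a_i\in Q_i$. Define
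$$x_i(z)=e_i(o_i(z))+\eta\sum_{a\in J_i}z_a(\mathbf 1_a-\mathbf 1_{a_i}),$$
$$v_i(z)=r_i(z)\mathbf 1+\sum_{l=1}^2p_i(z)_l\,h_l^{3-i}\ \in\mathbb R^{S'_{3-i}}.$$
Let $C\ge1$ bound both $\|v_i(z)\|_\infty$ on the unit cubes. Then choose $\eta>0$, of polynomial bit size, so that $x_i(z)\ge0$ on $Z_i$ and $4Cn\eta\le\nu/2$. This is possible because $e_i$ is positive on $Q_i$.

The vector $z$ is recovered from $x=x_i(z)$ by $z_a=x_a/\eta$. Affine functions on a simplex are restrictions of linear functions. So there are matrices $A,B$ with
$$x_1(z)^\top A=v_1(z),\qquad x_2(z')^\top B=v_2(z').$$

The polytopes $X=x_1(Z_1)$ and $Y=x_2(Z_2)$ are cut out of their simplices by $m_i$ inequalities and at most four equations. There are enough remaining actions to serve as penalty actions, and unused ones receive $g=0$. Rescale the payoffs and constraints, and apply Lemma 9 with Hoffman's bound. All numbers have polynomial bit size. We obtain a game on the prescribed geometries, any rational SRE of which yields a restricted $\nu/2$-equilibrium $(x_1(z),x_2(z'))$ of $(A,B)$.

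We have $\|x_2(z')-e_2(o_2(z'))\|_1\le2n\eta$. By Lemma 7 and (3), every $w\in Z_1$ satisfies
$$\big|U_1(x_1(w),x_2(z'))-r_1(w)-p_1(w)\cdot o_2(z')\big|\le2Cn\eta .$$
Hence $z$ is a $\nu$-maximizer in Lemma 8 for $t=o_2(z')$. Symmetrically, $z'$ is a $\nu$-maximizer for the parameter $o_1(z)$. Therefore
$$\|o_1(z)-F(t)\|_\infty\le\xi,\qquad\|t-o_1(z)\|_\infty\le\xi .$$
So $\|F(t)-t\|_\infty\le2\xi$, which proves hardness. Membership is part (a). ∎

## 5. Proof of Theorem 2

Finding a $1/m$-Nash equilibrium of an $m\times m$ game $(A^0,B^0)$ with payoffs in $[0,1]$ is PPAD-hard [2]. Given such a game, take $n=2m+5$.

At least half the points are at distance at least $\frac12$ from one end $D$ of a diametral pair. Among these points, let $T$ be nearest to $D$, and let $S_0$ consist of $m$ others. Put
$$\pi=\frac{\rho}{c(D,T)}\le(2\varepsilon)^s<1,\qquad\mu=\min_{j\ne k}c(j,k).$$

Both players use $S'=\{D,T\}\cup S_0$, with $X=Y=\{x:x_D=\pi,\ x_T=0\}$. This needs three inequalities. Renormalizing the mass on $S_0$ shows that $H=4$ suffices. Define $A(a,D)=1$ for all $a$, $A=\mu A^0$ on $S_0\times S_0$, and $A=0$ elsewhere. Define $B$ in the same way.

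Let $v=x^\top A$ and $\lambda=1/c(D,T)\ge1$. For every source $j\in\{D\}\cup S_0$ and every $k\in S'$ with $k\ne j$, we have $\lambda c(j,k)\ge v_j$. Also $v\ge0$. So (4) gives $\Phi(v,y)\ge v\cdot y-\pi$ for $y\in Y$. Moving all the mass at $D$ to $T$ attains this bound. Thus, on $X\times Y$,
$$U_1(x,y)=\mu(1-\pi)^2\,\bar x^\top A^0\bar y,$$
where bars denote conditioning on $S_0$. The analogous formula holds for $U_2$.

A restricted $\nu$-equilibrium with $\nu=\mu(1-\pi)^2/m$ therefore gives a $1/m$-Nash equilibrium. Here $\theta=\rho$ is constant, so $M$ and $1/\delta$ in Lemma 9 are polynomially bounded. Dividing the payoffs by $M$ completes the proof. ∎

## 6. Proof of Theorem 3

Put $\alpha=1-\varepsilon$. Two distributions are within total variation distance $\varepsilon$ exactly when they share mass at least $\alpha$. Hence
$$\Phi(v,y)=\varepsilon\min_kv_k+\Psi(v,y),\qquad\Psi(v,y)=\min\{v\cdot z:0\le z\le y,\ \mathbf 1\cdot z=\alpha\}. \tag{7}$$

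**Construction.** Let $u_i$ be the payoffs of $\Gamma$, with players indexed cyclically. Let $\mathcal F_i$ consist of the following functions of player $i$'s action:

- the constant $1$;
- the indicators of single actions;
- all slices $a_i\mapsto u_{i-1}(a_i,a_{-i})$.

In $\Gamma'$, the ordinary actions of player $i$ are pairs $(a_i,b_i)$, where the *label* $a_i$ is an action of $\Gamma$ and $b_i\in\{0,1\}$ is a *flag*. Player $i+1$ also has penalty actions $(\pm,f)$ for $f\in\mathcal F_i$. When player $i$ plays $(a_i,b_i)$, she receives

- $\pm(b_i-\alpha)f(a_i)$ if player $i+1$ plays $(\pm,f)$;
- $1$ if player $i+1$ has flag $0$;
- $u_i(a)$ if player $i+1$ has flag $1$, where a third player's penalty action is read as a fixed default label.

Each of her own penalty actions pays her $1$ less than a fixed ordinary action does. The linear map takes a strategy $x_i$ to its label marginal $\bar x_i$, with penalty actions read as that fixed action.

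**Analysis.** In a $\delta$-SRE, each player puts mass at most $\delta$ on penalty actions. Move this mass to the fixed ordinary action. Each product of opponents' strategies moves by at most $2(N-1)\delta$ in $\ell_1$. By (3), the resulting profile $x$ is a $\delta'$-SRE with $\delta'=8N\delta$.

For a strategy $x_i'$ on ordinary actions, put
$$\beta(x_i')=\max_{f\in\mathcal F_i}\big|\mathbb E_{x_i'}[(b_i-\alpha)f(a_i)]\big| .$$
The least entry of its payoff vector is $-\beta(x'_i)$. By (7), its robust payoff against $x_{-i}$ is
$$-\varepsilon\beta(x_i')+\Psi_i(\bar x_i'),$$
where the second term depends on $x'_i$ only through its label marginal.

A player can make $\beta$ zero without changing that marginal, by drawing an independent flag with mean $\alpha$. Therefore $\beta(x_i)\le\delta'/\varepsilon$ for all $i$.

Now fix a label distribution $q$ for player $i$. The event $b_{i+1}=1$ has some probability $\alpha'$ with $|\alpha'-\alpha|\le\beta(x_{i+1})$. On the support of $x_{-i}$, payoffs lie in $[0,1]$, and they equal $1$ outside this event. If $\alpha$ is replaced by $\alpha'$ in the minimum defining $\Psi_i(q)$, the value becomes $\mathbb E[b_{i+1}u_i(a)]$. This replacement changes the value by at most $|\alpha'-\alpha|$.

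The slices in $\mathcal F_{i+1}$ give $|\mathbb E[(b_{i+1}-\alpha)u_i(a)]|\le\beta(x_{i+1})$. Together,
$$|\Psi_i(q)-\alpha u_i(q,\bar x_{-i})|\le2\beta(x_{i+1}). \tag{8}$$
The Nash regret of $\bar x_i$ is consequently at most
$$\frac{\delta'+4\delta'/\varepsilon}{\alpha}\le\frac{40N\delta}{\varepsilon(1-\varepsilon)}.$$

If $\delta=0$, no penalty action is played and every $\beta(x_i)$ is zero. The indicator functions then force $x_i=\bar x_i\otimes\mathrm{Bernoulli}(\alpha)$, so the map is injective on SREs.

Conversely, let $\bar x$ be a Nash equilibrium and define $x$ by this product formula. By (8), a deviation to $x_i'$ on ordinary actions pays
$$-\varepsilon\beta(x_i')+\alpha u_i(\bar x_i',\bar x_{-i})\le\alpha u_i(\bar x).$$
The right side is the robust payoff at $x$, and penalty actions are dominated. So $x$ is an SRE. ∎

## 7. Proof of Theorem 4

We enumerate approximate payoff vectors, following [6, 7]. Write
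$$\Phi(v,y)=(1-\alpha)\min_kv_k+\Psi(v,y).$$
For general geometries, take $\alpha=1$ and $\Psi=\Phi$. For total variation, use (7). In both cases $\Psi$ is $\alpha$-Lipschitz in $v$ for the sup norm.

Moreover, $\Psi(v,\cdot)$ is a maximum of polynomially many explicit affine functions. In the general case, the maximum in (4) is attained at $\lambda=0$ or at one of at most $n^3$ breakpoints, which do not depend on $y$. For total variation, duality gives
$$\Psi(v,y)=\max_k\Big[\alpha v_k-\sum_jy_j(v_k-v_j)_+\Big].$$

Put $\eta=\delta/(2\alpha)$ and $m=\lceil2\eta^{-2}\ln(4n)\rceil$. Enumerate all averages $\hat v$ of $m$ rows of $A$, with repetition, and all affine pieces $\ell$ of $\Psi(\hat v,\cdot)$. Do the same for player 2. For each combination, look for $(x,y)$ satisfying
$$\|x^\top A-\hat v\|_\infty\le\eta,\qquad(1-\alpha)\min_k(x^\top A)_k+\ell(y)\ge V_1(y)-\delta/2,$$
together with the symmetric conditions. By (5), this is a linear feasibility problem once transport plans are added as variables.

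Every solution satisfies $\Psi(x^\top A,y)\ge\ell(y)-\delta/2$, and likewise for player 2. So every solution is a $\delta$-SRE.

Some combination is feasible. Take an exact SRE $(x^*,y^*)$. By Hoeffding's inequality and a union bound, some enumerated $\hat v$ is within $\eta$ of $x^{*\top}A$. Choose the piece $\ell$ that is tight at $y^*$, and do the same for player 2. Then $(x^*,y^*)$ satisfies all the constraints.

There are $n^{2m+O(1)}$ combinations, which gives the stated running times. ∎
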